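\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathbb V}
\newcommand{\cC}{\mathcal C}
\newcommand{\sO}{\mathscr O}
\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\sL}{\mathscr L}
\newcommand{\sN}{\mathscr N}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{say}[thm]{}
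\numberwithin{equation}{section}

\title[Kodaira dimension of smooth K\"ahler families]{On the Kodaira dimension of smooth families in Fujiki's class $\cC$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32J27; Secondary 14D06, 14D07, 14E30}
\keywords{logarithmic Kodaira dimension, superadditivity, compact K\"ahler manifolds, orbifold pairs, variations of Hodge structure, Higgs sheaves}

\begin{document}

\begin{abstract}
We prove that the logarithmic Kodaira dimension is superadditive for log smooth morphisms of compact K\"ahler manifolds, with rational boundaries and orbifold bases. No form of abundance is used. The inequality fails for general compact complex manifolds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

This paper concerns upper bounds for the Kodaira dimension of the total space of a smooth family. All spaces are complex analytic. Our starting point is the following conjecture.

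\begin{conj}[{see \cite{popa} and \cite[Conjecture 1.9]{ff}}]\label{conj}
Let $f\colon X\to Y$ be a surjective morphism with connected fibers between projective manifolds. Let $E$ and $D$ be reduced simple normal crossing divisors on $X$ and $Y$ with $f^{-1}(D)\subset E$. If $X$ and all strata of $E$ are smooth over $Y\setminus D$, then
\[
\kappa(X,K_X+E)=\kappa(Y,K_Y+D)+\kappa(F,(K_X+E)|_F)
\]
for a sufficiently general fiber $F$.
\end{conj}

The inequality $\le$ is called superadditivity. Popa--Schnell \cite{ps}, Campana \cite{campana2}, and Park \cite{park} established it in many cases. Fujino and Fujisawa \cite[Theorem 1.12]{ff} proved it when $\kappa(Y,K_Y+D)\ge0$ and generalized abundance holds for the Iitaka fibers of $(Y,D)$. The recent preprint \cite{oai2} proves it in the whole setting of Conjecture \ref{conj}, that is, for projective manifolds and reduced boundaries. The opposite inequality is proved in the preprint \cite{oai1} in much greater generality: for rational boundaries, orbifold bases, and manifolds in Fujiki's class $\cC$. We will bring superadditivity to this generality.

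A \emph{pair} $(X,\Delta)$ consists of a compact connected manifold $X$ in class $\cC$ (that is, bimeromorphic to a compact K\"ahler manifold) and a $\Q$-divisor $\Delta$ with simple normal crossing support and coefficients in $[0,1]$. It is \emph{log smooth} over an open subset of a base if $X$ and all strata of $\Supp\Delta$ are smooth over that subset. Our main theorem is the following.

\begin{thm}[Superadditivity in class $\cC$]\label{main}
Let $(X,\Delta)$ and $(Y,D)$ be pairs with $D$ reduced, and let $f\colon X\to Y$ be a surjective morphism with connected fibers. Assume that $(X,\Delta)$ is log smooth over $Y\setminus D$. Then
\begin{equation}\label{eq-main}
\kappa(X,K_X+\Delta)\le\kappa(Y,K_Y+D)+\kappa(F,(K_X+\Delta)|_F)
\end{equation}
for a sufficiently general fiber $F$. In particular, $\kappa(X,K_X+\Delta)\ge0$ implies $\kappa(Y,K_Y+D)\ge0$.
\end{thm}

Combining it with the subadditivity theorem of \cite{oai1}, we obtain the K\"ahler form of Conjecture \ref{conj}.

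\begin{cor}[Additivity]\label{cor-add}
If $f^{-1}(D)\subset\lfloor\Delta\rfloor$ in Theorem \ref{main}, then equality holds in \eqref{eq-main}. In particular, $\kappa(X)=\kappa(Y)+\kappa(F)$ for every smooth morphism with connected fibers between compact K\"ahler manifolds.
\end{cor}

\begin{rem}
Theorem \ref{main} fails for general compact complex manifolds, even when $f$ is smooth and projective and $\Delta=D=0$ (see Example \ref{ex-twistor}). We do not know whether it is enough that $Y$ alone belong to class $\cC$.
\end{rem}

The technical core of \cite{ff} is its Theorem 1.4. It maps a power of a line subsheaf of the relative pluricanonical direct image, twisted by an unknown pseudo-effective line bundle, into a tensor power of $\Omega^1_Y(\log D)$. In its place we obtain actual sections on $Y$.

\begin{thm}[{cf.~\cite[Theorem 1.4]{ff}}]\label{thm-descent}
In Theorem \ref{main}, put $n=\dim X-\dim Y$ and assume that $\kappa(Y,K_Y+D)\ge0$. Let $\sL$ be a $\Q$-line bundle on $Y$ admitting a nonzero homomorphism
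\[
\sL^{\otimes m}\to\bigl(f_*\sO_X\bigl(m(K_X+\Delta-f^*(K_Y+D))\bigr)\bigr)^{\vee\vee}
\]
for some sufficiently divisible $m>0$. Then $c(K_Y+D)-\sL$ is $\Q$-effective for every rational number $c>n/2$.
\end{thm}

The constant $n/2$ is that of the Arakelov inequality over curves \cite{mvz}; see \cite{arakelov} for numerical inequalities over higher-dimensional bases. It cannot be lowered (see Example \ref{ex-modular}). We leave the value $c=n/2$ open. The next corollary replaces pseudo-effectivity by effectivity in \cite[Theorem 1.8]{ff}.

\begin{cor}\label{cor-delta}
In Theorem \ref{main}, let $P$ be an effective $\Q$-divisor on $Y$ such that $\kappa(X,K_X+\Delta-f^*P)\ge0$. Then $\kappa(Y,K_Y+D-\delta P)\ge0$ for every rational $\delta$ with $0<\delta<2/(n+2)$.
\end{cor}

Singular fibers that disappear after a ramified base change need only be counted with a fractional coefficient. We write $B_Q$ for the coefficient of a prime divisor $Q$ in a $\Q$-divisor $B$.

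\begin{defn}[Good reduction]\label{def-good}
Let $(X,\Delta)$ and $(Y,B)$ be pairs, let $f\colon X\to Y$ be a surjective morphism with connected fibers, and let $Q$ be a prime divisor on $Y$. Take a small polydisc $U$ centered at a smooth point of $Q$, with $Q\cap U=\{t=0\}$. Let $U'\to U$ be the cover $t=\tau^e$. A \emph{good model of index $e$} at this point is a proper log smooth family $(X',\Delta')\to U'$, together with a meromorphic map $X'\dashrightarrow X$ over $Y$ that identifies $(X',\Delta')$ with the pull-back of $(X,\Delta)$ over $\{\tau\ne0\}$.

Let $i(Q)$ be the least $e$ such that a good model of index $e$ exists at every point of a dense Zariski open subset of $Q$. Put $i(Q)=\infty$ if there is no such $e$, and set
\[
B(f):=\sum_Q\Bigl(1-\frac1{i(Q)}\Bigr)Q.
\]
We say that $f$ has \emph{good reduction over $(Y,B)$} if $B\ge B(f)$ and one of the following holds:
\begin{itemize}
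\item[(a)] $\Delta=0$;
\item[(b)] for every $Q$, the pair $(X,\Delta+(1-B_Q)f^*Q)$ is log canonical over the general point of $Q$.
\end{itemize}
\end{defn}

The morphism in Theorem \ref{main} has good reduction over $(Y,D)$. Recall that $f\colon(X,\Delta)\to(Y,B)$ is an \emph{orbifold morphism} in the sense of Campana \cite{campana1} if $1-\Delta_E\le(1-B_Q)\ord_E(f^*Q)$ for all prime divisors $E$ and $Q$ with $E\subset f^{-1}(Q)$.

\begin{thm}[Orbifold version]\label{thm-orb}
Assume that $f$ has good reduction over $(Y,B)$.
\begin{itemize}
\item[(i)] The conclusions of Theorems \ref{main} and \ref{thm-descent} and of Corollary \ref{cor-delta} hold with $B$ in place of $D$.
\item[(ii)] If $f$ is also an orbifold morphism, then
\[
\kappa(X,K_X+\Delta)=\kappa(Y,K_Y+B)+\kappa(F,(K_X+\Delta)|_F).
\]
\end{itemize}
\end{thm}

For $\Delta=0$ we get a statement with no smoothness hypothesis on $f$. It refines the bound given by Conjecture \ref{conj} even for projective surfaces (see Example \ref{ex-kummer}).

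\begin{cor}\label{cor-any}
For every surjective morphism $f\colon X\to Y$ with connected fibers between compact manifolds in class $\cC$, we have
\[
\kappa(X)\le\kappa(Y,K_Y+B(f))+\kappa(F).
\]
\end{cor}

Only Corollary \ref{cor-add} and Theorem \ref{thm-orb} (ii) depend on \cite{oai1}. The other results use neither \cite{oai1} nor \cite{oai2}, and no form of abundance.

Several ideas in the proof come from earlier work. The cyclic covers and their Higgs sheaves are due to Viehweg--Zuo \cite{vz}, and we use them as in \cite{park} and \cite{ff}. The reduction to the Iitaka fibers of the base is from \cite{ps}. As in \cite{oai2}, we descend the Hodge structure together with one chosen line to a projective variety $S$, and we keep track of a zero of the line when $S$ is a point. The removal of boundary divisors through a drop of numerical dimension is an idea of \cite{oai1} (see also \cite{analytic}).

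Since $Y$ need not be projective, we use neither cotangent positivity nor a canonical bundle formula on $Y$. We prove a bigness theorem on $S$ alone and carry it back to $Y$ by weak positivity. The drop of numerical dimension is proved by means of an explicit first integral, without Ax--Schanuel. Restriction to a minimal boundary stratum takes the place of mixed Hodge theory.

The paper is arranged as follows. Section \ref{sec2} fixes notation and states the results that we quote. Section \ref{sec3} contains the bigness theorem. In Section \ref{sec4}, we attach a Hodge line to a pluricanonical form. The statements above are proved in Section \ref{sec5}. Section \ref{sec6} proves a result on local monodromies needed in Section \ref{sec3}, and Section \ref{sec7} gives the examples.

\section{Preliminaries}\label{sec2}

\subsection{Basic definitions}

A $\Q$-line bundle is \emph{$\Q$-effective} if a positive multiple has a nonzero section. We write line bundles additively when convenient. The symbol $\lesssim$ means inequality up to a constant factor.

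\begin{say}[Fibrations and modifications]
A \emph{fibration} is a dominant meromorphic map with irreducible general fibers. \emph{Sufficiently general} means outside a countable union of proper analytic subsets. A \emph{log modification} of a pair $(Y,B)$ is a pair $(\widetilde Y,\widetilde B)$, where $\widetilde Y\to Y$ is a modification and $\widetilde B$ is the strict transform of $B$ plus the reduced exceptional divisor. It has the same log pluricanonical forms as $(Y,B)$.

We say that $K_Y+B$ is \emph{effective along} a fibration $p$ if, on a log modification where $p$ is holomorphic, $K_{\widetilde Y}+\widetilde B$ is $\Q$-effective on the sufficiently general fibers of $p$. This holds for every $p$ if $K_Y+B$ is $\Q$-effective.
\end{say}

\begin{say}[Orbifold bases]\label{say-base}
Let $(Y,B)$ be a pair. Near a general point of a prime divisor $Q=\{t=0\}$, take coordinates $(t,y_2,y_3,\dots)$. For a tangent vector $\xi$, put
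\[
|\xi|_B:=|t|^{-B_Q}|dt(\xi)|+\sum_j|dy_j(\xi)|.
\]
Up to bounded factors, this norm does not depend on the coordinates. It induces a norm on differential forms.

Let $q\colon Y\dashrightarrow S$ be a fibration onto a projective manifold. By flattening, we can blow up $S$ so that every prime divisor of $Y$ dominates $S$ or a divisor of $S$. This property survives further blow-ups, and we always assume it. Divisors are pulled back on the domain of definition of $q$ and then extended to $Y$. If $Q$ dominates a prime divisor $P$, put $e_Q=\ord_Q(q^*P)$. The \emph{orbifold base} $C$ of $q$ is defined by
\[
1-C_P=\max_{Q\to P}\frac{1-B_Q}{e_Q},
\]
with $C_P=1$ if no $Q$ dominates $P$. After further blow-ups, $(S,C)$ is a pair. Near a general point of $Q$, the map $q$ has the form $(t,y,w)\mapsto(t^{e_Q},y)$. Hence
\begin{equation}\label{eq-dq}
|dq(\xi)|_C\lesssim|\xi|_B .
\end{equation}
If $Q$ attains the maximum, then every tangent vector $\eta$ of $S$ has a lift $\xi$ with $|\xi|_B\lesssim|\eta|_C$.

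Fix a nonzero rational top-degree form $\beta$ on $S$. Let $J_B(q)$ be the $\Q$-divisor whose coefficient along $Q$ is the order of vanishing of $|q^*\beta|_B$. Explicitly,
\[
J_B(q)=q^*K_S+\sum_{Q\ \mathrm{vertical}}(e_Q-1+B_Q)Q ,
\]
and $J_B(q)=0$ if $S$ is a point. For a second fibration $r\colon S\dashrightarrow R$, inequality \eqref{eq-dq} gives
\begin{equation}\label{eq-J}
q^*J_C(r)\le J_B(r\circ q).
\end{equation}
\end{say}

\subsection{Weak positivity and slopes}

We use Fujino's theorem \cite[Theorem 1.1]{fujino}. If $(Y',B')$ is a pair and $p'\colon Y'\to R'$ is a surjective morphism onto a projective manifold, then $p'_*\sO_{Y'}(m(K_{Y'/R'}+B'))$ is weakly positive whenever $mB'$ is integral. Here $Y'$ only needs to be in class $\cC$.

\begin{lem}\label{lem-wp}
In \ref{say-base}, assume that $K_Y+B$ is effective along $p:=r\circ q$ and that $\dim R>0$. Then $K_Y+B-q^*J_C(r)+q^*A$ is $\Q$-effective for every ample $\Q$-divisor $A$ on $S$.
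\end{lem}

\begin{proof}
Choose the model $R$ as in \ref{say-base} for $p$, so that the images of the divisors with $e_Q>1$ lie in a simple normal crossing divisor. Take an ample $\Q$-divisor $A_R$ with $A-r^*A_R$ $\Q$-effective. By \eqref{eq-J}, it suffices to show that $M:=K_Y+B-J_B(p)+p^*A_R$ is $\Q$-effective.

Take a Kawamata cover $\pi\colon R'\to R$ whose ramification index over $p(Q)$ is divisible by $e_Q$ for every vertical $Q$. Let $\widetilde Y$ be a log modification on which $p$ is holomorphic. Let $p'\colon Y'\to R'$ be a log resolution of the main component of $\widetilde Y\times_RR'$ that does not change the general fiber. Let $B'$ be the horizontal part of the pull-back of $\widetilde B$.

The direct images in Fujino's theorem are nonzero for divisible $m$. Hence a multiple of $M':=K_{Y'/R'}+B'+p'^*\pi^*A_R$ has a nonzero meromorphic section whose poles map to codimension at least two in $R'$. No such polar divisor dominates a divisor of $Y$.

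Let $Q'\subset Y'$ be a prime divisor dominating a divisor $Q\subset Y$. At the general point of $Q'$, the line bundle $M'$ agrees with the pull-back of $M$. This is clear if $Q$ is horizontal. If $Q$ is vertical, then $p$ is $(t,y,w)\mapsto(t^{e_Q},y)$, the map $p'$ is smooth there, and the wedge product of the $dw_j$ generates both $K_{Y'/R'}$ and $K_Y+B-J_B(p)$. Therefore the norm of our section from $Y'$ to $Y$ is a holomorphic section of a multiple of $M$.
\end{proof}

Let $(S,C)$ be a projective pair of dimension $d$. Let $\alpha$ be a \emph{movable} class, that is, a real curve class that is nonnegative on all effective divisors. Take a Galois Kawamata cover $\pi\colon S_1\to S$ with sufficiently divisible ramification along $C$. The orbifold tangent bundle $T_C\subset\pi^*T_S$ is locally generated by the vectors $z_i^{c_i}\partial/\partial z_i$, where $c_i$ is the coefficient of $\{z_i=0\}$ in $C$. For a sheaf $\sG$ on $S_1$, put $\deg_\alpha\sG=\pi_*c_1(\sG)\cdot\alpha/\deg\pi$.

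Harder--Narasimhan filtrations exist for this degree. They are compatible with further finite covers, and reflexive tensor products and symmetric powers of semistable sheaves are semistable (see \cite{gkp} and \cite[Section 2]{cp}). Let $\mu_1\ge\dots\ge\mu_d$ be the slopes of $T_C$, counted with multiplicity, and put
\[
\delta(C,\alpha):=\sum_i\max\{0,-\mu_i\}.
\]

\begin{lem}\label{lem-cp}
There is a possibly constant fibration $r\colon S\dashrightarrow R$ with $J_C(r)\cdot\alpha=\delta(C,\alpha)$.
\end{lem}

\begin{proof}
Let $\sG\subset T_C$ be the part of the Harder--Narasimhan filtration with positive slopes. If $\sG=0$, take $r=\mathrm{id}$. Otherwise $\sG$ is saturated and Galois invariant, its minimal slope is positive, and the slopes of $T_C/\sG$ are nonpositive. By \cite[Theorem 1.4]{cp}, such a subsheaf is generically the pull-back of an algebraic foliation. Let $r$ be the fibration defining it. Then $\det(T_C/\sG)^\vee$ is the saturated line spanned by $r^*\beta$ in an exterior power of $T_C^\vee$, which is $\pi^*J_C(r)$. Its degree is $\delta(C,\alpha)$.
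\end{proof}

\subsection{Systems of Hodge bundles}

A \emph{variation} on a manifold $Y$ in class $\cC$ means a variation $\V$ of pure $\Q$-Hodge structure on a dense Zariski open subset $Y^0$, with an invariant lattice and a polarization defined over $\mathbb R$. We shrink $Y^0$ freely. We use the following notation:
\begin{itemize}
\item $V$ is the complex fiber of $\V$, and $\Gamma\subset GL(V)$ is the monodromy group;
\item $\sE=\bigoplus_p\sE^p=\Gr_F^\bullet(\V\otimes\sO)$ is the system of Hodge bundles, with Higgs field $\theta$;
\item $\|\cdot\|$ is the Hodge norm, and $\langle\ ,\ \rangle$ is the flat Hermitian form, which equals $\pm\|\cdot\|^2$ on each Hodge component.
\end{itemize}

We need the following facts from \cite{griffiths}, \cite{schmid}, and \cite{cks}. Their proofs do not use rationality of the polarization.

\smallskip
\noindent(H1) Local monodromies are quasi-unipotent. The Hodge components of a global flat section of a variation are flat. Consequently $V$ is semisimple. Indeed, the determinant of a rational invariant subspace has a generator that is invariant up to sign. On a double cover, its transform under the Weil operator is therefore flat. Hence the orthogonal complement of the subspace for the Hodge metric is flat.

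\smallskip
\noindent(H2) Suppose that $\Sigma=Y\setminus Y^0$ is a simple normal crossing divisor and that the local monodromies are unipotent. Put $u=-\log|s_\Sigma|^2\ge2$ for a suitable smooth metric on $\sO(\Sigma)$. The Hodge filtration extends by subbundles to Deligne's canonical extension, compatibly with pull-backs, and $\theta$ has logarithmic poles. The Hodge metric and a smooth metric on the extension agree up to a factor bounded by a power of $u$. The variation extends across the components of $\Sigma$ with trivial monodromy.

At a general point of any prime divisor $\{t=0\}$, we can apply this after a cover $t=\tau^e$. Thus the norm of a nonzero meromorphic section equals $|t|^a$ up to powers of $|\log|t||$. We call $a\in\Q$ its \emph{order}. In the unipotent case, the section is holomorphic exactly when $a\ge0$.

\smallskip
\noindent(H3) Let $P$ be a component of a simple normal crossing boundary. The local monodromy around $P$ is central in the local fundamental groups, so it defines a flat automorphism of $\V$ near $P$. If $\gamma$ is a unipotent power of it, then $\|\gamma-1\|\to0$ uniformly as we approach $P$. Indeed, by the Schwarz lemma for period maps, the distance between $F^\bullet_x$ and $\gamma F_x^\bullet$ tends to zero uniformly. Move $F_x^\bullet$ to a base point by the real isometry group. Every limit of the resulting conjugates of $\gamma$ is unipotent and lies in a compact group, so it is the identity.

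\smallskip
\noindent(H4) Let $h\colon Z\to Y$ be a proper surjective morphism from a K\"ahler manifold to a complex manifold. Suppose that it is smooth outside a simple normal crossing divisor whose inverse image $Z_0$ has simple normal crossings. Outside a subset of codimension two, $R^{i-p}h_*\Omega^p_{Z/Y}(\log Z_0)$ is $\Gr_F^p$ of the lower canonical extension of $R^ih_*\C$ (see \cite[Theorem 6.1]{ff}). In particular, its local sections have nonnegative order.

\begin{defn}[Hodge lines]\label{def-line}
A \emph{Hodge line} on $Y$ is a variation $\V$ together with a line subbundle $H$ of its top Hodge bundle $F^{p_0}=\sE^{p_0}$ over $Y^0$. We require $H$ to be meromorphic at infinity, that is, to extend to a coherent subsheaf of Deligne's extension on a modification of $Y$. Let $\sF_k\subset\sE^{p_0-k}$ be the saturated image of $H\otimes\Sym^kT_Y$ under the iterated Higgs field. Put $\sF=\bigoplus_k\sF_k$.
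\begin{itemize}
\item[(i)] $H$ has \emph{length at most $l$} if $\sF_{l+1}=0$.
\item[(ii)] $H$ is \emph{$B$-bounded} if, near a general point of every prime divisor $Q=\{t=0\}$, there is a constant $a$ with
\[
\|\theta_\xi^kv\|\lesssim|\log|t||^a\,|\xi|_B^k\,\|v\|\qquad(v\in H,\ k\ge1).
\]
\item[(iii)] $H$ is \emph{faithful} if the identity is the only element of $\Gamma$ that fixes all the lines $H_x\subset V$, where $x$ runs over the universal cover of $Y^0$.
\item[(iv)] $H$ is \emph{minimal} if it is faithful and $x\mapsto(F_x^\bullet,H_x)$ is generically immersive.
\end{itemize}
If $Y$ is projective, $[H]$ denotes the $\Q$-divisor formed by the orders of a nonzero rational section of $H$.
\end{defn}

Condition (ii) compares orders along $Q$, so it can be tested near a single general point of $Q$. By (H2), it is automatic when $B_Q=1$. If $H$ is $B$-bounded of length at most $l$, then $H^{\otimes k}\subset\V^{\otimes k}\otimes\sO$ is $B$-bounded of length at most $kl$.

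\begin{lem}\label{lem-span}
Let $W\subset V$ be the span of all the lines $H_x$. Then $W$ and every isotypic component of $V$ are sums of their Hodge components at every point. In particular, $\langle\ ,\ \rangle$ is nondegenerate on these subspaces.
\end{lem}

\begin{proof}
Let the unit circle act by $z^p$ on the $p$-th Hodge component. By (H1), conjugation by this action preserves the algebra of flat endomorphisms. The circle is connected, so it fixes the central idempotents and preserves the isotypic components. Every local subsystem is the image of a flat projector, so the circle carries local subsystems to local subsystems. It preserves $H$, and hence it preserves the smallest local subsystem containing $H$, which is $W$.
\end{proof}

\section{Hodge theoretic bigness theorem}\label{sec3}

The aim of this section is the following theorem.

\begin{thm}\label{thm-big}
Let $(S,C)$ be a projective pair with $\dim S>0$. Let $(\V,H)$ be a minimal $C$-bounded Hodge line of length at most $l$. Assume that $\V$ is defined outside a simple normal crossing divisor $\Sigma\supset\Supp C$. Then, for every rational $c>l/2$, there are finitely many nonconstant fibrations $r_i$ of $S$ and rational numbers $c_i>0$ with $\sum c_i\le c$ such that
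\[
\sum_ic_iJ_C(r_i)-[H]
\]
is big. The sum may be empty.
\end{thm}

Let $(\V,H)$ be a Hodge line on a manifold $S$ in class $\cC$. An \emph{adapted model} is a generically finite morphism $\pi\colon S'\to S$ from a compact K\"ahler manifold with the following properties. The pull-back of $\V$ is defined outside a simple normal crossing divisor $\Sigma'$, its local monodromies are unipotent, and all $\sF_k$ extend to subbundles of the canonical extension of $\sE$. To get one, take the cover given by the level three subgroup of $\Gamma$ and blow up. In the situation of Theorem \ref{thm-big}, we take instead a projective modification of a Kawamata cover $S_1$ with sufficiently divisible ramification along $\Sigma$. On an adapted model, put
\[
N:=-\det\sF-\det\sF_{\ge1},\qquad \Lambda:=\sum_p\det F^p .
\]
Let $\Theta$ be the Chern form of $N$ for the Hodge metric on $S'\setminus\Sigma'$.

\begin{lem}\label{lem-curv}
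The line bundles $-\det\sF$, $N$, and $\Lambda$ are nef. Their Hodge metrics have semipositive curvature and local weights of size $O(\log u)$. The differential of $x\mapsto H_x$ vanishes on the kernel of $\Theta$. If $x\mapsto(F^\bullet_x,H_x)$ is generically immersive, then $N+\Lambda$ is big.
\end{lem}

\begin{proof}
By Griffiths' formula, the curvature of $\sE$ in the direction $\xi$ is $e\mapsto\|\theta_\xi e\|^2-\|\theta_\xi^*e\|^2$. Hence the curvature of $\Lambda$ is $\|\theta_\xi\|^2$. Let $\sG$ be a $\theta$-invariant subbundle, with orthogonal projection $\Pi$ and second fundamental form $\mathrm{II}$. The curvature of $-\det\sG$ is
\[
\|\Pi\,\theta_\xi(1-\Pi)\|^2+\|\mathrm{II}_\xi\|^2 .
\]
Suppose that $\Theta(\xi,\bar\xi)=0$, and let $v$ be a local frame of $H$. Taking $\sG=\sF_{\ge1}$ gives $\theta_\xi v=0$. Taking $\sG=\sF$ shows that the Chern derivative of $v$ along $\xi$ lies in $\sF\cap\sE^{p_0}=H$. Thus $\nabla_\xi v\in H$.

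By (H2), the local weights are $O(\log u)$. They therefore extend across $\Sigma'$ as plurisubharmonic functions with zero Lelong numbers, and nefness follows from \cite{demailly}. Under the last hypothesis, the curvature of $N+\Lambda$ is positive definite on an open set. So $N+\Lambda$ is big by \cite[Theorem 1.2]{boucksom}.
\end{proof}

Every Hodge line comes from a minimal one. The construction goes back to Sommese \cite{sommese}; compare also \cite{oai2}.

\begin{prop}\label{prop-min}
Let $(\V,H)$ be a Hodge line on a manifold $Y$ in class $\cC$. There are an integer $k>0$, a fibration $q\colon Y\dashrightarrow S$ onto a projective manifold, and a minimal Hodge line $(\V_S,H_S)$ on $S$ such that $q^*\V_S$ is a subvariation of $\V^{\otimes k}$ and $q^*H_S=H^{\otimes k}$.
\end{prop}

\begin{proof}
We first make $H$ faithful. Suppose that $\gamma\in\Gamma$ fixes every line $H_x$. By connectedness it acts on all of them, and hence on $W$, by one scalar $\lambda$. It then acts by $\lambda$ on each isotypic component meeting $W$, and by the conjugates of $\lambda$ on the Galois conjugate components. By Lemma \ref{lem-span}, all conjugates of $\lambda$ have absolute value one. Since $\lambda$ is an algebraic integer of degree at most $\dim V$, we get $\lambda^k=1$ for some $k$ independent of $\gamma$.

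Replace $H$ by $H^{\otimes k}$. Replace $\V$ by the sum of the Galois conjugates of those isotypic components of $\V^{\otimes k}$ that meet the span of the lines $H_x^{\otimes k}$. This sum is defined over $\Q$, and it is a subvariation by Lemma \ref{lem-span}. Every $\gamma$ as above acts trivially on it. So $H$ is now faithful.

Let $\Gamma'\subset\Gamma$ be the level three subgroup. It is torsion-free and its quasi-unipotent elements are unipotent. Let $Y'$ be an equivariant log resolution of the corresponding Galois cover of $Y$, on which $H$ extends to a subbundle. Remove from $Y'$ only the boundary components with nontrivial monodromy. The period map from the remaining open set $Y'_1$ to $\Gamma'\backslash\mathcal D$ is proper, where $\mathcal D$ is the period domain \cite[Section 9]{griffiths}. Hence so is
\[
\Phi=(F^\bullet,H)\colon Y'_1\to\Gamma'\backslash(\mathcal D\times\mathbb P(V)).
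\]
The connected components of the general fibers of $\Phi$ fill an open subset of an irreducible component of the cycle space of $Y'$. This component is compact \cite{fujiki}, so they are the general fibers of a fibration of $Y'$. The Galois group acts on this component. Passing to the quotient and resolving, we get a fibration $q\colon Y\dashrightarrow S$. At a general point, $\ker dq$ is the kernel of the differential of $x\mapsto(F_x^\bullet,H_x)$.

After shrinking, $q\colon Y^0\to S^0$ is a differentiable fiber bundle with connected fibers. The image in $\Gamma$ of the fundamental group of a fiber is a normal subgroup, independent of the base point $x$. It fixes $H_x$, because $H$ is flat along the fiber. By faithfulness it is trivial. Thus $(\V,H)$ descends to $S^0$. The descended line is meromorphic because its pull-back is, and it is minimal by construction.

Finally, $S$ is in class $\cC$, and an adapted model of $S$ carries a big line bundle by Lemma \ref{lem-curv}. So $S$ is Moishezon, and we replace it by a projective model.
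\end{proof}

From now on, $(S,C)$ is a projective pair, $\V$ is defined outside a simple normal crossing divisor $\Sigma\supset\Supp C$, and $\alpha$ is a movable class on $S$. Note that $\pi^*\alpha$ is movable on the adapted model $S'$.

\begin{lem}\label{lem-slope}
Let $H$ be $C$-bounded of length at most $l$. Then
\[
[H]\cdot\alpha\le\frac l2\,\delta(C,\alpha).
\]
If $\delta(C,\alpha)=0$ and $[H]\cdot\alpha=0$, then $N\cdot\pi^*\alpha=0$.
\end{lem}

\begin{proof}
We work on $S_1$ in codimension one, with $\sF_k$ saturated in the canonical extension. We have $\deg_\alpha H=[H]\cdot\alpha$. By $C$-boundedness and (H2), the generic surjections
\[
H\otimes\Sym^kT_C\to\sF_k
\]
have no poles.

Choose a basis $x_1,\dots,x_d$ of the generic fiber of $T_C$ adapted to the Harder--Narasimhan filtration, with $x_i$ corresponding to the slope $\mu_i$. Give the monomial $x^a$ the weight $\sum a_i\mu_i$. The Harder--Narasimhan filtration of $\Sym^kT_C$ is the filtration by weight. The generic fiber of $\sF\otimes H^{-1}$ is the quotient of the polynomial ring by a homogeneous ideal.

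List the monomials of each degree by decreasing weight, breaking ties lexicographically. Call a monomial \emph{standard} if its image is not in the span of the images of the earlier ones. The standard monomials of degree $k$ and weight $w$ form a basis of a graded piece of the induced filtration on $\sF_k$. This piece is generically a quotient of a semistable sheaf of slope $[H]\cdot\alpha+w$. Hence
\begin{equation}\label{eq-mon}
\deg_\alpha\sF_k\ge\sum_{x^a\ \mathrm{standard},\ |a|=k}\Bigl([H]\cdot\alpha+\sum_ia_i\mu_i\Bigr).
\end{equation}

Our ordering is compatible with multiplication, so every divisor of a standard monomial is standard. Thus, when the other exponents are fixed, $a_i$ runs through an interval $\{0,\dots,l'\}$ with $l'\le l$. The mean of $a_i$ over all standard monomials is therefore at most $l/2$. Since $-\det\sF$ is nef, summing \eqref{eq-mon} over $k$ gives
\[
0\ge\frac{\deg_\alpha\sF}{\rk\sF}\ge[H]\cdot\alpha-\frac l2\,\delta(C,\alpha).
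\]
If $\delta(C,\alpha)=0$ and $[H]\cdot\alpha=0$, then every $\deg_\alpha\sF_k$ is nonnegative by \eqref{eq-mon}. Their sum is nonpositive, so they all vanish.
\end{proof}

The next proposition is proved in Section \ref{sec6}.

\begin{prop}\label{prop-mon}
Let $H$ be faithful, and let $P$ be a component of $\Sigma$ with nontrivial local monodromy. If $N\cdot\pi^*\alpha=0$, then $P\cdot\alpha=0$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm-big}]
Consider the convex hull of the classes $cJ_C(r)-[H]$, where $r$ runs over all fibrations of $S$, including the constant one. If it meets the big cone, then so does a rational convex combination, and the theorem follows.

Suppose that it does not. By separation, there is a nonzero movable class $\alpha$ that is nonpositive on this convex hull. Lemmas \ref{lem-cp} and \ref{lem-slope} give
\[
c\,\delta(C,\alpha)\le[H]\cdot\alpha\le\frac l2\,\delta(C,\alpha).
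\]
Hence $\delta(C,\alpha)=[H]\cdot\alpha=0$, and $N\cdot\pi^*\alpha=0$.

Let $\Sigma_1$ be the sum of the components of $\Sigma$ with nontrivial monodromy. By Proposition \ref{prop-mon}, each of them has $\alpha$-degree zero. Put $C'=\max\{C,\Sigma_1\}$. The bundles $T_{C'}$ and $T_C$ differ only over $\Sigma_1$, so they have the same slopes. Thus $\delta(C',\alpha)=0$.

The bundle $\bigotimes_p\det F^p$ is a Hodge line in $\bigotimes_p\bigwedge^{\rk F^p}\V$. It is $C'$-bounded, because $\V$ extends across the general point of every divisor not contained in $\Sigma_1$. Lemma \ref{lem-slope}, applied to this line, gives $\Lambda\cdot\pi^*\alpha\le0$. So $(N+\Lambda)\cdot\pi^*\alpha\le0$. But $N+\Lambda$ is big by Lemma \ref{lem-curv}, and $\pi^*\alpha$ is a nonzero movable class. This is a contradiction.
\end{proof}

\section{Hodge lines of pluricanonical forms}\label{sec4}

In this section, $f\colon(X,\Delta)\to Y$ has good reduction over $(Y,B)$. We put $L=K_Y+B$ and $n=\dim X-\dim Y$. Let $Y^{\mathrm{sm}}$ be the dense Zariski open subset of $Y\setminus\Supp B$ over which $(X,\Delta)$ is log smooth. A divisor on $X$ is \emph{$f$-exceptional} if its image has codimension at least two.

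\begin{thm}\label{thm-line}
Let $M$ be a $\Q$-line bundle on $Y$ with a fixed smooth metric. Let $m>0$ be such that $m\Delta$, $mB$, and $mM$ are integral. Let $s$ be a nonzero meromorphic section of
\[
m(K_X+\Delta-f^*L+f^*M)
\]
whose poles are $f$-exceptional. Then there are a $B$-bounded Hodge line $(\V,H)$ on $Y$ of length at most $mn$ and a nonzero meromorphic section $\sigma$ of $H\otimes\sO_Y(mM)$ with the following properties.
\begin{itemize}
\item[(i)] $\sigma$ has nonnegative order along every prime divisor of $Y$.
\item[(ii)] $\|\sigma\|$ extends to a continuous function on $Y^{\mathrm{sm}}$, which vanishes at $y$ whenever $s|_{X_y}=0$.
\end{itemize}
\end{thm}

\begin{proof}
Near a general point of a prime divisor $Q=\{t=0\}$, we trivialize $M$ and write
\[
s=\widetilde s\otimes(t^{-b}dt\wedge dy)^{\otimes-m},\qquad b=B_Q,
\]
where $\widetilde s$ is a holomorphic section of $m(K_X+\Delta)$.

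\smallskip
\noindent\textbf{Step 1.} Suppose that $b<1$, and take a good model $(X',\Delta')\to U'$ of index $e=i(Q)$. Note that $e(1-b)\le1$. We claim that $s$ pulls back to a holomorphic section of $m(K_{X'/U'}+\Delta')$.

The pull-back of $t^{-b}dt\wedge dy$ is $e\tau^{e(1-b)-1}d\tau\wedge dy$. So we must show that the pull-back of $\widetilde s$ has poles of order at most $m(1-e(1-b))$ along $\{\tau=0\}$. In case (a) of Definition \ref{def-good}, it has no poles at all. In case (b), $t^{-m(1-b)}\widetilde s$ is a pluricanonical form of a log canonical pair. Its pull-back has poles of order at most $m$, which is the required bound.

\smallskip
\noindent\textbf{Step 2.} Consider $X$ and the strata of $\lfloor\Delta\rfloor$ that dominate $Y$. Let $X_1$ be minimal among those on which $s$ does not vanish identically, and put $n_1=\dim X_1-\dim Y\le n$. By adjunction, $s|_{X_1}$ is a family of $m$-canonical forms on the fibers of $X_1$ over $Y^{\mathrm{sm}}$. Its poles lie on the relatively normal crossing divisor cut out by $\Delta$. By minimality, they have order at most $m-1$. Hence
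\[
I(y):=\int_{X_{1,y}}|s|^{2/m}
\]
is finite and continuous on $Y^{\mathrm{sm}}$.

We check that $I\lesssim|\log|t||^n$ near a general point of every prime divisor $Q$. If $b<1$, then $I$ is bounded, by Step 1 applied to the corresponding strata of the good model. If $b=1$, take a log resolution of $X_1$ and of the inverse image of $Q$ that is an isomorphism over $\{t\ne0\}$. There are local coordinates $(x,y,z)$ with $t=x_1^{e_1}\cdots x_j^{e_j}$ and with the horizontal poles contained in $\{\prod z_i=0\}$. The form $\widetilde s|_{X_1}$ has poles of order at most $m$ along each $\{x_i=0\}$. So, on the fibers,
\[
|s|^{2/m}\lesssim\prod_{i=2}^j\Bigl|\frac{dx_i}{x_i}\Bigr|^2\prod_i\frac{|dz_i|^2}{|z_i|^{2-2/m}} .
\]
The integral of the right side over $|t|\le|x_i|\le1$ is $O(|\log|t||^{j-1})$.

\smallskip
\noindent\textbf{Step 3.} Take the components of the $m$-fold fiber product of $X_1$ over $Y$ that dominate $Y$. On a resolution, $s^{\boxtimes m}$ is a meromorphic section of the $m$-th power of the relative canonical bundle twisted by the line bundle $mM$. Let $Z$ be a compact K\"ahler resolution, possibly disconnected, of the cover of degree $m$ obtained by extracting its $m$-th root. Let $h\colon Z\to Y$ be the projection. The root is a meromorphic section $\sigma$ of $K_{Z/Y}+h^*(mM)$, and
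\[
\int_{Z_y}|\sigma|^2=m\,I(y)^m<\infty
\]
for general $y$. Hence $\sigma$ is holomorphic on the general fiber.

Put $n'=mn_1$ and $\V=R^{n'}h_*\Q$ over a dense Zariski open subset $Y^0\subset Y^{\mathrm{sm}}$ where $h$ is smooth. A K\"ahler class and the Lefschetz decomposition give a real polarization. By (H4), $\sigma$ is a meromorphic section of $F^{n'}\otimes\sO_Y(mM)$. It spans a Hodge line $H$ of length at most $n'\le mn$. Since $\|\sigma\|^2$ is a constant multiple of $I^m$, properties (i) and (ii) follow from Step 2.

\smallskip
\noindent\textbf{Step 4.} It remains to prove that $H$ is $B$-bounded along a divisor $Q$ with $b<1$. Take a good model of index $e=i(Q)$ at a general point of $Q$, with $U\setminus Q\subset Y^0$. Let $X_1'\subset X'$ be the union of the strata corresponding to $X_1$. Choose an integer $a$ such that $s':=\tau^{-a}s|_{X'_1}$ is holomorphic and not identically zero over $\{\tau=0\}$. Put $\sigma'=\tau^{-a}\sigma$. The fiber integral of $|s'|^{2/m}$ is continuous on $U'$ and positive at a general point of $\{\tau=0\}$. Near such a point,
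\begin{equation}\label{eq-lower}
\|\sigma'\|\gtrsim1 .
\end{equation}

Let $g\colon X''\to U'$ be the $m$-fold fiber product of $X'_1$. Let $E$ be the reduced relatively normal crossing divisor on $X''$ induced by $\Delta'$, and put $\sN=\Omega^{n'}_{X''/U'}(\log E)$. Then $s'^{\boxtimes m}$ is a section of $\sN^{\otimes m}$ that vanishes along $E$.

Take a K\"ahler resolution $h'\colon Z'\to U'$ of the base change of $Z$, unchanged over $\{\tau\ne0\}$. We arrange that the map $\psi\colon Z'\to X''$ is holomorphic and that $Z'_0=h'^{-1}(\{\tau=0\})$ has simple normal crossings. After moving to a general point of $\{\tau=0\}$, the relative logarithmic forms of $h'$ are locally free and (H4) applies.

The root of $\psi^*s'^{\boxtimes m}$ is a holomorphic section $\zeta$ of $\psi^*\sN$ vanishing on $\psi^{-1}(E)$. The pull-back of a form with logarithmic poles along $E$ has at most simple poles along $\psi^{-1}(E)$. So multiplication by $\zeta$ defines maps
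\[
\psi^*\bigl(\Omega^i_{X''}(\log E)\otimes\sN^{-1}\bigr)\to\Omega^i_{Z'}\subset\Omega^i_{Z'}(\log Z_0').
\]
They are compatible with the Koszul filtrations by the number of differentials coming from $U'$. As in \cite{vz} and \cite[Section 4]{ff}, we get maps
\[
\sG_k:=R^kg_*\bigl(\Omega^{n'-k}_{X''/U'}(\log E)\otimes\sN^{-1}\bigr)\to R^kh'_*\Omega^{n'-k}_{Z'/U'}(\log Z'_0)
\]
that commute with the connecting homomorphisms of these filtrations. On the right, the connecting homomorphism is the Higgs field. On the left, it maps $\sG_k$ to $\sG_{k+1}\otimes\Omega^1_{U'}$, without poles, because $(X'',E)$ is log smooth over all of $U'$.

The section $1\in\sG_0=g_*\sO_{X''}$ maps to $\sigma'$. Hence, for holomorphic vector fields $\xi_1,\dots,\xi_k$ on $U'$, the section $\theta_{\xi_1}\cdots\theta_{\xi_k}\sigma'$ has nonnegative order by (H4). The Euclidean norm on $U'$ is comparable to $|t|^{-(1-1/e)}|dt|+\sum|dy_j|$, and $b\ge1-1/e$. Together with \eqref{eq-lower}, this is the required estimate.
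\end{proof}

\section{Proofs}\label{sec5}

We keep the notation of Section \ref{sec4}. The statements of Section \ref{sec1} will follow from the next proposition.

\begin{prop}\label{prop-key}
Let $M$ and $s$ be as in Theorem \ref{thm-line}, and let $c>n/2$ be rational. Assume that $L$ is effective along every fibration of $Y$ onto a projective manifold of positive dimension. Then one of the following holds.
\begin{itemize}
\item[(1)] $\kappa(Y,M+c'L)>0$ for some rational $c'\in[0,c]$.
\item[(2)] A positive multiple of $M$ has a nonzero section that vanishes at every $y\in Y^{\mathrm{sm}}$ with $s|_{X_y}=0$.
\end{itemize}
\end{prop}

\begin{proof}
Take $(\V,H)$ and $\sigma$ from Theorem \ref{thm-line}. Take $k$, $q\colon Y\dashrightarrow S$, and $(\V_S,H_S)$ from Proposition \ref{prop-min}. We blow up $S$ so that \ref{say-base} applies and $\V_S$ is defined outside a simple normal crossing divisor containing the orbifold base $C$.

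The line $H_S$ has length at most $kmn$. It is $C$-bounded. Indeed, along a prime divisor $P$ with $C_P<1$, we choose $Q$ attaining the maximum in the definition of $C_P$ and lift tangent vectors as in \ref{say-base}.

Let $v$ be a nonzero rational section of $H_S$, and write $\sigma^{\otimes k}=s_Y\otimes q^*v$. Then $s_Y$ is a meromorphic section of $kmM$. By Theorem \ref{thm-line} (i),
\begin{equation}\label{eq-eff}
\operatorname{div}(s_Y)+q^*[H_S]\ge0 .
\end{equation}
If $S$ is a point, then $s_Y$ is holomorphic and $|s_Y|$ is a constant multiple of $\|\sigma\|^k$. So (2) follows from Theorem \ref{thm-line} (ii).

Suppose that $\dim S>0$. By Theorem \ref{thm-big}, there are nonconstant fibrations $r_i$ and rational numbers $c_i>0$ with $c':=\sum c_i\le c$ such that
\[
G:=km\sum_ic_iJ_C(r_i)-[H_S]
\]
is big. Choose an ample $\Q$-divisor $A$ on $S$ so small that $G-kmc'A$ is big. We have
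\begin{align*}
km(M+c'L)={}&\bigl(kmM+q^*[H_S]\bigr)+km\sum_ic_i\bigl(L-q^*J_C(r_i)+q^*A\bigr)\\
&+q^*(G-kmc'A).
\end{align*}
The first term is $\Q$-effective by \eqref{eq-eff}, and the second is $\Q$-effective by Lemma \ref{lem-wp}. Hence $\kappa(Y,M+c'L)\ge\dim S>0$.
\end{proof}

\begin{lem}\label{lem-res}
Let $p\colon Y\dashrightarrow R$ be a fibration onto a projective manifold. There are a log modification $(\widetilde Y,\widetilde B)$ on which $p$ is holomorphic and a pair $(\widetilde X,\widetilde\Delta)$ over $\widetilde Y$ with the following properties. It has the same log pluricanonical forms and the same general fiber as $(X,\Delta)$. For a general fiber $G$ of $\widetilde Y\to R$, its restriction $(X_G,\Delta_G)\to G$ has good reduction over $(G,\widetilde B|_G)$.
\end{lem}

\begin{proof}
Choose $\widetilde Y\to Y$ to be an isomorphism outside a subset of codimension at least two, and choose a log resolution $\widetilde X\to X$ that is an isomorphism over the same open set and maps to $\widetilde Y$. Let $\widetilde\Delta$ be the positive part of the crepant pull-back of $\Delta$. It is zero if $\Delta=0$. The new divisors on $\widetilde Y$ have coefficient one, where Definition \ref{def-good} imposes no condition. So $\widetilde X\to\widetilde Y$ has good reduction.

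The conditions of Definition \ref{def-good} are trivial along divisors over whose general points the family is log smooth. For each of the finitely many other divisors $Q$, they hold over a dense Zariski open subset of $Q$. A general $G$ meets $Q$ generically transversally, and it meets the complement of this open subset in codimension at least two. The good models restrict to good models over $G$. Condition (b) restricts by generic smoothness on a log resolution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-orb} (i)]
We first prove superadditivity. We may assume that $\kappa(X,K_X+\Delta)\ge0$. A nonzero section $s$ of $m(K_X+\Delta)$ satisfies the hypothesis of Theorem \ref{thm-line} with $M=L$.

\smallskip
\noindent\textbf{Step 1.} We show that $\kappa(Y,L)\ge0$ by induction on $\dim Y$. The case $\dim Y=0$ is trivial. Let $p$ be a fibration of $Y$ onto a projective manifold of positive dimension. In Lemma \ref{lem-res}, $s$ restricts to a nonzero section on $X_G$ for general $G$. By induction, $L$ is effective along $p$. So Proposition \ref{prop-key} applies, and in either case $L$ is $\Q$-effective.

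\smallskip
\noindent\textbf{Step 2.} Suppose that $\kappa(Y,L)=0$. All nonzero sections of multiples of $L$ have the same zero set. Take a sufficiently general $y\in Y^{\mathrm{sm}}$ outside this set. Case (1) of Proposition \ref{prop-key} is impossible for $M=L$. By case (2), no nonzero section of any $m(K_X+\Delta)$ vanishes identically on $X_y$. Thus restriction to $F=X_y$ is injective in every divisible degree, and
\[
\kappa(X,K_X+\Delta)\le\kappa(F,(K_X+\Delta)|_F).
\]

\smallskip
\noindent\textbf{Step 3.} In general, apply Lemma \ref{lem-res} to the Iitaka fibration $p\colon Y\dashrightarrow R$ of $L$. Then $\dim R=\kappa(Y,L)$, and $\kappa(G,K_G+\widetilde B|_G)=0$ for a sufficiently general fiber $G$ (see \cite[Section 5]{ueno}). Easy addition and Step 2 give
\begin{align*}
\kappa(X,K_X+\Delta)&\le\dim R+\kappa(X_G,K_{X_G}+\Delta_G)\\
&\le\kappa(Y,L)+\kappa(F,(K_X+\Delta)|_F).
\end{align*}
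This is the conclusion of Theorem \ref{main}.

\smallskip
Next, consider the homomorphism in Theorem \ref{thm-descent}. It gives a section $s$ as in Theorem \ref{thm-line} with $M=-\sL$. Since $L$ is $\Q$-effective, Proposition \ref{prop-key} applies. In either case $M+c'L$ is $\Q$-effective for some $c'\in[0,c]$. Hence so is $M+cL$.

Finally, in the situation of Corollary \ref{cor-delta}, $L$ is $\Q$-effective by Step 1. Taking $\sL=P-L$, we see that $(c+1)L-P$ is $\Q$-effective for every rational $c>n/2$. This is the assertion for $\delta=1/(c+1)$.
\end{proof}

Theorems \ref{main} and \ref{thm-descent} and Corollary \ref{cor-delta} are the case $B=D$ of what we have just proved.

\begin{proof}[Proof of Corollary \ref{cor-any}]
Take a log resolution $\widetilde Y\to Y$ of $B(f)$ that is an isomorphism outside codimension two, and modify $X$ accordingly. Let $\widetilde B$ be the strict transform of $B(f)$ plus the reduced exceptional divisor. The new family has good reduction over $(\widetilde Y,\widetilde B)$, by case (a) of Definition \ref{def-good}. Pushing forward sections gives $\kappa(\widetilde Y,K_{\widetilde Y}+\widetilde B)\le\kappa(Y,K_Y+B(f))$. Now apply Theorem \ref{thm-orb} (i).
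\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-orb} (ii) and Corollary \ref{cor-add}]
The corollary is the case $B=D$ of the theorem. By flattening, take a modification $\rho\colon Y^+\to Y$ from a manifold and a log modification $(X^+,\Delta^+)$ of $(X,\Delta)$ mapping to $Y^+$. We choose them so that every divisor that is exceptional for $X^+\to Y^+$ is also exceptional over $X$. Let $B^+$ be the orbifold base on $Y^+$, defined by the formula in \ref{say-base}. The subadditivity theorem \cite[Theorem 1.1]{oai1}, together with Campana's computation of the orbifold base on such a neat model \cite[Corollary 4.11]{campana1}, states that
\[
\kappa(X,K_X+\Delta)\ge\kappa(Y^+,K_{Y^+}+B^+)+\kappa(F,(K_X+\Delta)|_F).
\]
In view of (i), it suffices to show that $K_{Y^+}+B^+\ge\rho^*(K_Y+B)$.

Let $Q^+\subset Y^+$ be a prime divisor, with log discrepancy $a\ge0$ with respect to $(Y,B)$. Let $E\subset X^+$ dominate $Q^+$ with multiplicity $e$. We must check that $1-\Delta^+_E\le ea$. This is clear if $\Delta^+_E=1$. It is also clear if $\rho(Q^+)\not\subset\Supp B$, since then $a\ge1$. Otherwise $E$ is a divisor on $X$, and $\rho(Q^+)$ lies in a component $Q$ of $B$. Since $(Y,\lceil B\rceil)$ is log canonical, $a\ge(1-B_Q)\ord_{Q^+}(\rho^*Q)$. Hence
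\[
ea\ge(1-B_Q)\ord_E(f^*Q)\ge1-\Delta_E,
\]
because $f$ is an orbifold morphism.
\end{proof}

\section{On local monodromies}\label{sec6}

In this section, we prove Proposition \ref{prop-mon}. We work on the projective adapted model $\pi\colon S'\to S$, of dimension $d$. We put $u=-\log|s_{\Sigma'}|^2\ge2$ and fix a K\"ahler form $\omega$. All integrals are taken over $S'\setminus\Sigma'$. We normalize $dd^c$ so that $dd^c\log|z|^2$ is the Dirac mass.

\begin{lem}\label{lem-stokes}
Let $T$ be a smooth closed positive $(d-1,d-1)$-form on $S'\setminus\Sigma'$ with $\int T\wedge\omega<\infty$. Let $\varphi$ be a smooth real function on $S'\setminus\Sigma'$ with $dd^c\varphi\ge-a\omega$ for a constant $a$. Let $\chi$ be a smooth function with values in $[0,1]$, defined near the support of $\varphi$, with $d\chi\wedge T=0$. If $|\varphi|\lesssim\log u$ on the support of $\chi$, then $\chi T\wedge dd^c\varphi$ is integrable and its integral is zero.
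\end{lem}

\begin{proof}
The form $dd^cu$ is bounded. Choose a smooth concave function $\psi$ on $[0,\infty)$ with $\psi''=-1$ on $[0,2]$ that is constant on $[3,\infty)$. For $R\geq1$, Stokes' theorem gives $\int T\wedge dd^c\psi(u/R)=0$. Expanding this identity, we obtain
\[
\int_{\{u\le2R\}}T\wedge du\wedge d^cu=O(R).
\]
Let $\rho$ be a smooth nonincreasing function that is $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Put $\rho_R=\rho(u/R)$. The estimate above shows that the total mass of $T\wedge dd^c\rho_R$ is $O(1/R)$. Since $\chi T$ is closed,
\[
\int\rho_R\,\chi T\wedge dd^c\varphi=\int\varphi\,\chi T\wedge dd^c\rho_R=O\Bigl(\frac{\log R}R\Bigr).
\]
Now let $R\to\infty$, and apply monotone convergence to the positive form $\chi T\wedge(dd^c\varphi+a\omega)$.
\end{proof}

The next lemma is a case of the known Chern--Weil formulas for Hodge metrics (see \cite{cks} and \cite{kollar}).

\begin{lem}\label{lem-cw}
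For smooth closed real $(1,1)$-forms $\omega_1,\dots,\omega_{d-k}$ on $S'$,
\[
\int\Theta^k\wedge\omega_1\wedge\dots\wedge\omega_{d-k}=N^k\cdot[\omega_1]\cdots[\omega_{d-k}].
\]
\end{lem}

\begin{proof}
We use induction on $k$. By linearity, we may assume that the $\omega_i$ are K\"ahler. By Lemma \ref{lem-curv}, $\Theta=\vartheta+dd^c\varphi$, where $\vartheta$ is a smooth representative of $c_1(N)$ and $|\varphi|\lesssim\log u$. The form $T=\Theta^{k-1}\wedge\omega_1\wedge\dots\wedge\omega_{d-k}$ has finite mass by induction. Lemma \ref{lem-stokes} with $\chi=1$ gives $\int T\wedge\Theta=\int T\wedge\vartheta$, and the induction hypothesis computes the last integral.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-mon}]
Let $P'$ be a component of $\Sigma'$ dominating $P$. Since $P'\cdot\pi^*\alpha$ is a positive multiple of $P\cdot\alpha$, it suffices to prove that $P'\cdot\pi^*\alpha=0$.

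Choose an ample divisor $A$ on $S'$ such that $A|_{P'}$ and $(A+P')|_{P'}$ have nonzero sections, and take $\omega$ in its class. Let $\nu$ be the maximal rank of $\Theta$. By Lemma \ref{lem-cw}, $N^\nu\cdot A^{d-\nu}>0$. If $\nu=d$, then $N$ is big and $\alpha=0$. So assume that $\nu<d$.

\smallskip
\noindent\textbf{Step 1: a first integral.} If the local monodromy around $P$ has finite order, call it $\gamma$. Otherwise let $\gamma$ be a positive power of it that is unipotent. In both cases $\gamma\ne1$. By (H3), $\gamma$ is a flat automorphism of $\pi^*\V$ on $\mathcal U\setminus\Sigma'$, for a neighborhood $\mathcal U$ of $P'$. For a local frame $v$ of $H$, put
\[
g:=\frac{\langle\gamma v,v\rangle}{\langle v,v\rangle}.
\]
This is a real analytic function on $\mathcal U\setminus\Sigma'$. In a flat trivialization, it depends only on the line $H_x$. By Lemma \ref{lem-curv}, $dg$ vanishes on the kernel of $\Theta$. At a point where $\Theta$ has rank $\nu$, the form $\Theta^\nu$ has top degree on the quotient by this kernel. At all other points it is zero. Hence
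\begin{equation}\label{eq-first}
dg\wedge\Theta^\nu=0 .
\end{equation}

The function $g$ is not constant on any open set. Suppose that $g=\lambda$ on an open set, and take $v$ holomorphic. Then $\langle(\gamma-\lambda)v(x),v(x')\rangle$ is holomorphic in $x$, antiholomorphic in $x'$, and zero on the diagonal. So it vanishes identically. The vectors $v(x)$ span the $\gamma$-invariant space $W$, on which the form is nondegenerate by Lemma \ref{lem-span}. Thus $\gamma$ acts on $W$ by $\lambda$. This contradicts faithfulness.

\smallskip
\noindent\textbf{Step 2: behavior near $P'$.} Choose a smooth metric on $\sO(P')$ such that $w:=-\log|s_{P'}|^2$ is nonnegative and vanishes outside a small compact neighborhood of $P'$ in $\mathcal U$. We claim that there is a constant $\lambda$ such that, for every $\varepsilon>0$,
\begin{equation}\label{eq-w}
w\lesssim\log u\quad\text{on }\{|g-\lambda|^2\ge\varepsilon\}.
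\end{equation}

If $\gamma$ is unipotent, take $\lambda=1$. Then $|g-1|\le\|\gamma-1\|$, which tends to zero uniformly near $P'$ by (H3). So $w$ is bounded on the set in question.

Suppose that $\gamma$ has finite order. Then $\pi^*\V$ has trivial monodromy around $P'$. Near a general point of $P'$, the map $\pi$ is $t=\tau^e$. The line $H$ defines a holomorphic map $\phi$ to $\mathbb P(V)$ across $\{\tau=0\}$, with
\[
\phi(e^{2\pi\sqrt{-1}/e}\tau,y)=\gamma^{\pm1}\phi(\tau,y).
\]
Hence $\gamma$ preserves $H$ along $P'$, and acts on it by a constant eigenvalue $\lambda$. The flat automorphism $\gamma$ extends to the canonical extension over $\mathcal U$. For a frame $v$ of $H$ near any point of $P'$, the holomorphic section $(\gamma-\lambda)v$ vanishes along $P'$. By (H2),
\[
|g-\lambda|\le\frac{\|(\gamma-\lambda)v\|}{\|v\|}\lesssim e^{-w/2}u^a
\]
for a constant $a$. This proves \eqref{eq-w}.

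\smallskip
\noindent\textbf{Step 3: the numerical dimension drops on $P'$.} Put $T=\Theta^\nu\wedge\omega^{d-\nu-1}$, which has finite mass by Lemma \ref{lem-cw}. With $\rho$ as in the proof of Lemma \ref{lem-stokes}, put
\[
\chi_\varepsilon=1-\rho(|g-\lambda|^2/\varepsilon).
\]
By \eqref{eq-first}, $d\chi_\varepsilon\wedge T=0$. The form $dd^cw$ extends to a smooth representative of $c_1(P')$. By \eqref{eq-w} and Lemma \ref{lem-stokes},
\[
\int\chi_\varepsilon T\wedge dd^cw=0 .
\]
By Step 1, $\chi_\varepsilon\to1$ almost everywhere as $\varepsilon\to0$. Dominated convergence and Lemma \ref{lem-cw} give $N^\nu\cdot A^{d-\nu-1}\cdot P'=0$. For $k>\nu$ we have $\Theta^k=0$. Therefore
\begin{equation}\label{eq-drop}
N^k\cdot A^{d-k-1}\cdot P'=0\qquad(\nu\le k\le d-1).
\end{equation}

\smallskip
\noindent\textbf{Step 4: subtraction of $P'$.} Fix a positive integer $a$, and put $A_j=jN+A$, which is ample. For $0\le i<ka$, our choice of $A$ gives
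\[
h^0(P',kA_j-iP')\le h^0(P',k(A_j+aA)).
\]
Removing the $ka$ copies of $P'$ one at a time and letting $k\to\infty$, we get
\[
\vol(A_j-aP')\ge A_j^d-da\,(A_j+aA)^{d-1}\cdot P'.
\]
The first term on the right is at least $j^\nu N^\nu\cdot A^{d-\nu}$. The second is $O(j^{\nu-1})$ by \eqref{eq-drop}. So $jN+A-aP'$ is big for large $j$. Since $N\cdot\pi^*\alpha=0$, it follows that
\[
A\cdot\pi^*\alpha\ge a\,P'\cdot\pi^*\alpha\ge0 .
\]
As $a$ is arbitrary, $P'\cdot\pi^*\alpha=0$.
\end{proof}

\section{Examples}\label{sec7}

\begin{ex}[Failure outside class $\cC$]\label{ex-twistor}
Let $Z\to R$ be a Kodaira fibration, that is, a smooth non-isotrivial family of curves of genus at least two over a projective curve. Then $K_{Z/R}$ is ample. Let $\mathcal T\to\mathbb P^1$ be the twistor family of a K3 surface. Its relative canonical bundle is the pull-back of $\sO(-2)$. Choose a finite map $\phi\colon R\to\mathbb P^1$ such that $\mathscr A=K_R+\phi^*\sO(-2)$ has negative degree, and put $Y=\mathcal T\times_{\mathbb P^1}R$. Then $K_Y$ is the pull-back of $\mathscr A$, so $\kappa(Y)=-\infty$.

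Let $Z^k$ be the $k$-fold fiber product of $Z$ over $R$, and put $X=Y\times_RZ^k$. The morphism $X\to Y$ is smooth and projective with connected fibers. The bundle $K_X$ is pulled back from the $\Q$-line bundle
\[
\sum_{i=1}^k\mathrm{pr}_i^*\Bigl(K_{Z/R}+\frac1k\mathscr A\Bigr)
\]
on $Z^k$, which is ample for large $k$. Thus $\kappa(X)=k+1$, and \eqref{eq-main} fails.
\end{ex}

\begin{ex}[The constant $n/2$]\label{ex-modular}
Let $Y=\mathbb P^1$ be the modular curve of level three, and let $D$ be its four cusps. The Hodge bundle $\lambda$ of the universal elliptic curve has degree one, and $2\lambda=K_Y+D$. Let $f\colon X\to Y$ be a log resolution of the $n$-fold fiber product that is unchanged over $Y\setminus D$, and put $\Delta=f^{-1}(D)$. The product of the invariant differentials embeds $\sL=n\lambda$ in $f_*\sO_X(K_X+\Delta-f^*(K_Y+D))$. The degree of $c(K_Y+D)-\sL$ is $2c-n$. So Theorem \ref{thm-descent} fails for every $c<n/2$.
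\end{ex}

\begin{ex}[Fractional coefficients]\label{ex-kummer}
Let $X$ be the Kummer surface of a product $E_1\times E_2$ of elliptic curves, and let $f\colon X\to E_1/\pm1=\mathbb P^1$ be the projection. There are four singular fibers, each with $i(Q)=2$. Hence $K_{\mathbb P^1}+B(f)\sim_\Q0$, and Corollary \ref{cor-any} is an equality. The reduced discriminant only gives $\kappa(X)\le1$.

More generally, suppose that a manifold in class $\cC$ with $\kappa\ge0$ is fibered over $\mathbb P^1$. Then Corollary \ref{cor-any} gives $\sum_Q(1-1/i(Q))\ge2$.
\end{ex}

\begin{thebibliography}{OAI2}

\bibitem[A1]{analytic}
\emph{Positivity of Hodge line bundles and an analytic proof of Iitaka subadditivity}, preprint (2026), arXiv:2612.28601.

\bibitem[A2]{arakelov}
\emph{Arakelov inequalities over higher-dimensional bases and the Kodaira--Spencer map}, preprint (2026), arXiv:2612.23865.

\bibitem[B]{boucksom}
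S.~Boucksom, On the volume of a line bundle, Internat. J. Math. \textbf{13} (2002), 1043--1063.

\bibitem[C1]{campana1}
F.~Campana, Orbifoldes g\'eom\'etriques sp\'eciales et classification bim\'eromorphe des vari\'et\'es k\"ahl\'eriennes compactes, J. Inst. Math. Jussieu \textbf{10} (2011), 809--934.

\bibitem[C2]{campana2}
F.~Campana, Kodaira additivity, birational isotriviality, and specialness, Mosc. Math. J. \textbf{23} (2023), 319--330.

\bibitem[CP]{cp}
F.~Campana, M.~P\u aun, Foliations with positive slopes and birational stability of orbifold cotangent bundles, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{129} (2019), 1--49.

\bibitem[CKS]{cks}
E.~Cattani, A.~Kaplan, W.~Schmid, Degeneration of Hodge structures, Ann. of Math. (2) \textbf{123} (1986), 457--535.

\bibitem[D]{demailly}
J.-P.~Demailly, Regularization of closed positive currents and intersection theory, J. Algebraic Geom. \textbf{1} (1992), 361--409.

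\bibitem[Fk]{fujiki}
A.~Fujiki, Closedness of the Douady spaces of compact K\"ahler spaces, Publ. Res. Inst. Math. Sci. \textbf{14} (1978), 1--52.

\bibitem[Fn]{fujino}
O.~Fujino, Notes on the weak positivity theorems, in \emph{Algebraic varieties and automorphism groups}, Adv. Stud. Pure Math. \textbf{75}, Math. Soc. Japan, 2017, 73--118.

\bibitem[FF]{ff}
O.~Fujino, T.~Fujisawa, On the Kodaira dimension, preprint (2024), version 0.13.

\bibitem[GKP]{gkp}
D.~Greb, S.~Kebekus, T.~Peternell, Movable curves and semistable sheaves, Int. Math. Res. Not. (2016), no.~2, 536--570.

\bibitem[G]{griffiths}
P.~Griffiths, Periods of integrals on algebraic manifolds, III, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{38} (1970), 125--180.

\bibitem[K]{kollar}
J.~Koll\'ar, Subadditivity of the Kodaira dimension: fibers of general type, in \emph{Algebraic geometry, Sendai, 1985}, Adv. Stud. Pure Math. \textbf{10}, North-Holland, 1987, 361--398.

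\bibitem[MVZ]{mvz}
M.~M\"oller, E.~Viehweg, K.~Zuo, Special families of curves, of abelian varieties, and of certain minimal manifolds over curves, in \emph{Global aspects of complex geometry}, Springer, 2006, 417--450.

\bibitem[OAI1]{oai1}
OpenAI, Orbifold and logarithmic Iitaka subadditivity, preprint (September 26, 2026), \texttt{github.com/openai/math}.

\bibitem[OAI2]{oai2}
OpenAI, The reverse logarithmic Kodaira inequality and additivity, preprint (September 26, 2026), \texttt{github.com/openai/math}.

\bibitem[Pa]{park}
S.~G.~Park, Logarithmic base change theorem and smooth descent of positivity of log canonical divisor, Algebra Number Theory \textbf{20} (2026), no.~3; arXiv:2210.02825.

\bibitem[Po]{popa}
M.~Popa, Conjectures on the Kodaira dimension, in the London Math. Soc. Lecture Note Ser. volume in honor of V.~Shokurov.

\bibitem[PoS]{ps}
M.~Popa, C.~Schnell, On the behavior of the Kodaira dimension under smooth morphisms, Algebr. Geom. \textbf{10} (2023), 607--619.

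\bibitem[Sc]{schmid}
W.~Schmid, Variation of Hodge structure: the singularities of the period mapping, Invent. Math. \textbf{22} (1973), 211--319.

\bibitem[So]{sommese}
A.~J.~Sommese, On the rationality of the period mapping, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{5} (1978), 683--717.

\bibitem[U]{ueno}
K.~Ueno, \emph{Classification theory of algebraic varieties and compact complex spaces}, Lecture Notes in Math. \textbf{439}, Springer, 1975.

\bibitem[VZ]{vz}
E.~Viehweg, K.~Zuo, On the isotriviality of families of projective manifolds over curves, J. Algebraic Geom. \textbf{10} (2001), 781--799.

\end{thebibliography}

\end{document}
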